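\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\QED}{\mbox{}\hfill$\Box$}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of the three-dimensional stability\\ of Burgers vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burgers vortices are steady vortex tubes sustained by an axisymmetric
strain. Gallay and Maekawa proved that they are asymptotically stable
under three-dimensional perturbations, whatever the circulation. We give
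an elementary and self-contained proof of their theorem, in the same
spaces and with the same decay rates. On a horizontal plane carried by
the strain, the linearized equation is a two-dimensional system forced by
vertical derivatives, and we show by energy estimates that this system is
stable. Since vertical derivatives gain a factor $e^{-t}$, any
exponential bound on the linearized semigroup improves itself until the
two-dimensional rate is reached. Neither the essential spectrum nor the
eigenfunctions of the linearized operator have to be studied.
\end{abstract}

\section{Introduction}\label{sec.intro}

A viscous vortex tube that is stretched along its axis can settle into an
equilibrium, where the inward flow exactly compensates for diffusion.
Burgers \cite{Bu} found an explicit family of such equilibria for the
Navier--Stokes equations. They serve as the standard model for the
filaments of intense vorticity seen in turbulence, which makes their
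stability a natural question.

For two-dimensional perturbations, stability was proved by Giga and Kambe
\cite{GK} when the circulation is small, and by Gallay and Wayne
\cite{GW1} for all circulations. The three-dimensional linearized problem
was investigated by Rossi and Le Diz\`es \cite{RD}, Crowdy \cite{Cr}, and
Schmid and Rossi \cite{SR}. Nonlinear three-dimensional stability is due
to Gallay and Wayne \cite{GW2} for small circulations, and to Gallay and
Maekawa \cite{GM} in general; see the survey \cite{GM2}.

The proof in \cite{GM} is spectral. It reduces the problem to two
operators in the plane, using vertical derivatives of an order that grows
with the circulation. For one of them, the essential spectrum is located
by a compactness argument, the eigenfunctions are shown to have Gaussian
decay, and the eigenvalues are then bounded in a Gaussian space. For the
other, the corresponding analysis is imported from \cite{GW1}. The later
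work of Maekawa, Miura and Prange \cite{MMP} on time-dependent strains
follows the same route, and we know of no other proof. In this paper we
replace all these steps with a few differential inequalities. Besides
textbook inequalities and the contraction principle, we use only interior
parabolic regularity and the spectral gap of the harmonic oscillator.

To state the result, we normalize the viscosity and the strain rate to
one. We write $x = (x_h,x_3) \in \R^2\times\R$, split vectors in the same
way, and set $x_h^\bot = (-x_2,x_1)$. The Biot--Savart laws in dimensions
three and two are
\[
  (K_{3D}*v)(x) = -\frac{1}{4\pi}\int_{\R^3}
  \frac{(x-y)\times v(y)}{|x-y|^3}\dd y~, \qquad
  (K_{2D}\star f)(x_h) = \frac{1}{2\pi}\int_{\R^2}
  \frac{(x_h-y_h)^\bot}{|x_h-y_h|^2}\,f(y_h)\dd y_h~.
\]
Let $M = \mathrm{diag}(-\frac12,-\frac12,1)$. For a flow with velocity
$Mx + K_{3D}*\Omega$, the vorticity $\Omega$ is divergence-free and
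solves $\partial_t\Omega = L\Omega + B(\Omega,\Omega)$, where
\[
  L \,=\, \Delta - Mx\cdot\nabla + M~, \qquad
  B(v,w) \,=\, \nabla\times\bigl((K_{3D}*v)\times w\bigr)~.
\]
If $\nabla\cdot w = 0$ and $u = K_{3D}*v$, then $B(v,w) =
(w\cdot\nabla)u - (u\cdot\nabla)w$. The {\em Burgers vortex} with
circulation $\alpha\in\R$ is the equilibrium $\alpha G$, where $G =
(0,0,g)$, $K_{3D}*G = (U,0)$, and
\[
  g(x_h) = \frac{1}{4\pi}\,e^{-|x_h|^2/4}~, \qquad
  U(x_h) = \varphi(|x_h|^2)\,x_h^\bot~, \qquad
  \varphi(s) = \frac{1-e^{-s/4}}{2\pi s}~.
\]
With $\Lambda\omega = -B(G,\omega) - B(\omega,G)$, the perturbation
$\omega = \Omega - \alpha G$ satisfies
\begin{equation}\label{eq.omega}
  \partial_t\omega \,=\, (L-\alpha\Lambda)\omega + B(\omega,\omega)~,
  \qquad \nabla\cdot\omega \,=\, 0~.
\end{equation}

We use the function spaces of \cite{GM}. Define weights on $\R^2$ by
\[
  \rho_0 = 1~, \qquad
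  \rho_m(x_h) = \Bigl(1+\frac{|x_h|^2}{4m}\Bigr)^m \quad (0<m<\infty)~,
  \qquad \rho_\infty(x_h) = e^{|x_h|^2/4}~,
\]
and let $L^p(m)$ be the space with norm $\|\rho_m^{1/2}f\|_{L^p(\R^2)}$.
For $m>1$ we have $L^2(\infty)\hookrightarrow L^2(m)\hookrightarrow
L^1(\R^2)$, and $L^2_0(m)$ consists of the elements of $L^2(m)$ with zero
integral. Let $X^p(m)$ be the space of bounded continuous maps $x_3
\mapsto \phi(\cdot,x_3)$ from $\R$ to $L^p(m)$, with the supremum norm,
and put $X(m) = X^2(m)$. Perturbations are taken in
\[
  \X(m) \,=\, \bigl\{\omega\in X(m)^3 ~\big|~ \omega_3(\cdot,x_3)\in
  L^2_0(m) \hbox{ for all } x_3\in\R\bigr\}~,
\]
and $\X_\sigma(m)$ is the subspace of divergence-free fields. The index
``loc'' refers to the topology of convergence that is locally uniform in
$x_3$. For scalar and vector functions alike, we abbreviate
\[
  \|v\| \,=\, \|v\|_{X(m)}~, \qquad \|v\|_1 \,=\, \|v\| + \|\nabla v\|~.
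\]

The main result is \cite[Theorem~1.2]{GM}:

\begin{thm}\label{thm.main1}
Let $m\in(2,\infty]$ and $\alpha\in\R$. There are constants $\delta>0$
and $C\ge1$, depending on $\alpha$ and $m$, with the following property.
If $\omega_0\in\X_\sigma(m)$ and $\|\omega_0\|\le\delta$, then
\eqref{eq.omega} has exactly one solution $\omega\in
L^\infty(\R_+;\X(m))\cap C([0,\infty);\X_{loc}(m))$ with $\omega(0) =
\omega_0$, and
\[
  \|\omega(t)\| \,\le\, C\,e^{-t/2}\,\|\omega_0\|~, \qquad t\ge0~.
\]
\end{thm}

The same argument gives the refined version \cite[Theorem~1.3]{GM}. We
call $\eta$ {\em admissible} if $0<\eta\le\frac12$ and $2\eta<m-1$, and
we set $a(t) = 1-e^{-t}$.

\begin{thm}\label{thm.main2}
Let $m\in(1,\infty]$ and $\alpha\in\R$. The existence and uniqueness
statements of Theorem~\ref{thm.main1} hold for some $\delta =
\delta(\alpha,m)>0$. If $\eta$ is admissible, $\mu\in(1,\frac32)$ and
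$2\mu<m+1$, there is $C = C(\alpha,m,\mu,\eta)$ such that, for all $t>0$
and all multi-indices with $|\beta|\le1$,
\begin{equation}\label{est.main}
  \|\partial_x^\beta\omega(t)\| \,\le\,
  \frac{C\,e^{-\eta t}}{a(t)^{|\beta|/2}}\,\|\omega_0\|~, \qquad
  \|\partial_x^\beta\omega_h(t)\| \,\le\,
  \frac{C\,e^{-\mu t}}{a(t)^{|\beta|/2}}\,\|\omega_{0,h}\|~.
\end{equation}
\end{thm}

Theorem~\ref{thm.main1} is the case $\eta=\frac12$, $\beta=0$. The second
bound in \eqref{est.main} is slightly more precise than in \cite{GM},
since only the horizontal part $\omega_{0,h}$ of the data appears in it.

Here is the idea of the proof. Let $S(t) = e^{t(L-\alpha\Lambda)}$. As in
\cite{RD,Cr,SR,GM}, the starting point is the relation
\begin{equation}\label{eq.commute}
  \partial_3 S(t) \,=\, e^{-t}S(t)\,\partial_3~.
\end{equation}
Suppose that $S(t) = O(e^{\gamma t})$ for some $\gamma$, however large.
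By \eqref{eq.commute}, the vertical derivatives of a solution are
$O(e^{(\gamma-1)t})$. On each moving plane $x_3 = ze^t$, the solution
obeys a stable two-dimensional system, with a forcing that these
derivatives make $O(e^{(\gamma-1/2)t})$. Hence $\gamma$ can be replaced
by $\max(\gamma-\frac14,-\eta)$, and after finitely many steps $\gamma =
-\eta$.

The two-dimensional system is treated in Section~\ref{sec.vectorial}. In
its horizontal part, stretching by the vortex acts only through the
scalar $x_h\cdot\omega_h$. This scalar solves a damped
advection-diffusion equation driven by $\nabla_h\cdot\omega_h =
-\partial_3\omega_3$, which is one more vertical derivative. The vertical
part is split into a piece that decays because of an artificial
absorption and a piece with Gaussian decay, for which the terms involving
$\alpha$ drop out of the energy balance. Section~\ref{sec.linear} carries
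out the iteration on $\gamma$, and Section~\ref{sec.nonlinear} obtains
both bounds in \eqref{est.main} from a single discrete Gronwall
inequality.

\medskip\noindent{\bf Remark.} Several ingredients besides
\eqref{eq.commute} are borrowed, although all are proved below. The
equation for $x_h\cdot\omega_h$ is used for eigenfunctions in
\cite[Proposition~3.5]{GM}. Bedrossian, Germain and Harrop-Griffiths
\cite[Section~4]{BGH} use it in time-dependent form, together with the
divergence-free condition, near the Oseen vortex column. The cancellation
in the Gaussian space comes from \cite{GW1}, and the splitting by an
absorbing potential is an instance of the method of Gualdani, Mischler
and Mouhot \cite{GMM}. Lemma~\ref{lem.BS} is a variant of estimates in
\cite{GW2} and \cite[Proposition~4.5]{GM}, and the local theory follows
Kato \cite{Ka}. Our contribution is the iteration on $\gamma$ along moving
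planes, and the way it combines with these tools to remove the spectral
analysis. We do not reprove the auxiliary linear estimates of \cite{GM}
for fields with nonzero divergence or for higher derivatives, which the
theorems do not require.

\section{Preliminaries}\label{sec.pre}

From now on $\alpha\in\R$ and $m\in(1,\infty]$ are fixed. Constants $C$
may depend on them and on the exponential rates under consideration.

\subsection{The semigroup generated by $L$}

Let $\LL = \Delta_h + \frac12 x_h\cdot\nabla_h + 1$. Then $e^{tL}v =
(e^{-3t/2}P_tv_h,\,P_tv_3)$, where $P_t$ is the semigroup generated by
$\LL + \partial_3^2 - x_3\partial_3$. It is given by Mehler's formula
\begin{equation}\label{eq.Mehler}
  (P_t\phi)(x) = \int_{\R^3}
  \frac{e^{-|\xi|^2/4-\zeta^2/2}}{4\pi a(t)\sqrt{2\pi a(2t)}}\,
  \phi(y)\dd y~, \quad
  \xi = \frac{x_h-e^{-t/2}y_h}{\sqrt{a(t)}}~, \quad
  \zeta = \frac{e^{-t}x_3-y_3}{\sqrt{a(2t)}}~.
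\end{equation}
On functions of $x_h$ alone, $P_t$ reduces to $e^{t\LL}$. Moreover
\begin{equation}\label{eq.Pcomm}
  \nabla_hP_t \,=\, e^{t/2}P_t\nabla_h~, \qquad
  \partial_3P_t \,=\, e^{-t}P_t\,\partial_3~.
\end{equation}

\begin{lem}\label{lem.L}
For $p\in\{\frac43,2\}$, $|\beta|\le1$ and $0<t\le1$, we have
\begin{equation}\label{est.L}
  \|\partial_x^\beta e^{tL}v\| + \|e^{tL}\partial_x^\beta v\| \,\le\,
  C\,t^{\frac12-\frac1p-\frac{|\beta|}2}\,\|v\|_{X^p(m)}~.
\end{equation}
If $v\in\X_\sigma(m)$, or if $v$ is the curl of a field in $X^p(m)^3$,
then $e^{tL}v\in\X_\sigma(m)$. In the first case $t\mapsto e^{tL}v$
belongs to $C([0,\infty);\X_{loc}(m))$.
\end{lem}

\noindent{\bf Proof.} Since $x_h = e^{-t/2}y_h + a(t)^{1/2}\xi$ and
$e^{-t}+a(t) = 1$, the Cauchy--Schwarz inequality gives $|x_h|^2 \le
|y_h|^2+|\xi|^2$. Hence $\rho_m(x_h)\le\rho_m(y_h)\,e^{|\xi|^2/4}$,
whether $m$ is finite or not, and
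\[
  \rho_m(x_h)^{1/2}\,|\partial_x^\beta P_t\phi(x)| \,\le\,
  C\,t^{-\frac{3+|\beta|}2}\int_{\R^3} e^{-(|\xi|^2+\zeta^2)/10}\,
  \rho_m(y_h)^{1/2}\,|\phi(y)|\dd y~.
\]
Young's inequality in the horizontal variables, integration in $y_3$, and
\eqref{eq.Pcomm} give \eqref{est.L}. By \eqref{eq.Pcomm} we also have
$\nabla\cdot e^{tL}v = e^{-t}P_t\nabla\cdot v$. Formula \eqref{eq.Mehler}
preserves the vanishing of horizontal integrals, and
$(e^{tL}\nabla\times F)_3 = e^{-t/2}(\partial_1P_tF_2-\partial_2P_tF_1)$
has zero horizontal integrals. Finally, $e^{t\LL}$ is strongly continuous
in $L^2(m)$ by \eqref{est.L} and the density of test functions. Taking
$\zeta$ instead of $y_3$ as a variable in \eqref{eq.Mehler}, we obtain the
last claim by dominated convergence. \QED

\subsection{Estimates for the velocity fields}

\begin{lem}\label{lem.BS}
Let $v\in X(m)^3$ and $u = K_{3D}*v$. Then $\|u\|_{X^4(0)}\le C\|v\|$. If
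in addition $\partial_3v\in X(m)^3$, then
\begin{equation}\label{est.BS}
  \|u_h - K_{2D}\star v_3\|_{X^4(0)} \,\le\,
  C\,\|v\|^{1/2}\,\|\partial_3v\|^{1/2}~.
\end{equation}
Moreover $\|K_{2D}\star f\|_{L^4}\le C\|f\|_{L^2(m)}$ for $f\in L^2(m)$.
\end{lem}

\noindent{\bf Proof.} At height $s$, the kernel $K_{3D}$ is bounded by
$(|x_h|^2+s^2)^{-1}$. This function of $x_h$ has norm $C|s|^{-1/2}$ in
$L^{4/3}$ and $C|s|^{-3/2}$ in $L^4$. Since $L^2(m)\hookrightarrow
L^2\cap L^1$, Young's inequality gives
\begin{equation}\label{est.slice}
  \|u(\cdot,z)\|_{L^4} \,\le\, C\int_\R
  \min\bigl(|s|^{-1/2},|s|^{-3/2}\bigr)\,
  \|v(\cdot,z-s)\|_{L^2(m)}\dd s \,\le\, C\|v\|~.
\end{equation}
Continuity in $z$ follows by dominated convergence. If $v$ does not
depend on $x_3$, integrating the kernel in $s$ shows that $u_h =
K_{2D}\star v_3$, which proves the last claim. In general, apply the first
inequality in \eqref{est.slice} to the field $v - v(\cdot,z)$. This bounds
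the $L^4$ norm of $(u_h-K_{2D}\star v_3)(\cdot,z)$ by
\[
  C\int_\R |s|^{-3/2}\min\bigl(2\|v\|,\,|s|\,\|\partial_3v\|\bigr)\dd s
  \,\le\, C\,\|v\|^{1/2}\|\partial_3v\|^{1/2}~,
\]
as required. \QED

\medskip
For a divergence-free field we have $\partial_3v =
(\partial_3v_h,-\nabla_h\cdot v_h)$, so that
\begin{equation}\label{est.div}
  \|\partial_3v\| \,\le\, C\,\|v_h\|_1~.
\end{equation}

\begin{cor}\label{cor.B}
If $v,w$ are divergence-free and the right-hand sides are defined, then
\begin{align}
  \|(K_{3D}*v)\times w\|_{X^{4/3}(m)} \,&\le\, C\,\|v\|\,\|w\|~,
  \label{est.B0}\\
  \|B(v,w)\|_{X^{4/3}(m)} \,&\le\,
  C\bigl(\|v\|_1\|w\| + \|v\|\,\|w\|_1\bigr)~, \label{est.B1}\\
  \|B(v,w)_h\|_{X^{4/3}(m)} \,&\le\,
  C\bigl(\|v\|_1\|w_h\| + \|v_h\|_1\|w\| + \|v\|\,\|w_h\|_1\bigr)~.
  \label{est.B2}
\end{align}
\end{cor}

\noindent{\bf Proof.} Derivatives commute with $K_{3D}*$, so these bounds
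follow from Lemma~\ref{lem.BS} and H\"older's inequality. For
\eqref{est.B2}, write $B(v,w)_h = (w_h\cdot\nabla_h)u_h +
w_3\partial_3u_h - (u\cdot\nabla)w_h$ with $u = K_{3D}*v$, and use
\eqref{est.div} in the middle term. \QED

\section{The vectorial 2D problem}\label{sec.vectorial}

In this section $x$ and $\nabla$ are two-dimensional, $\|\cdot\|_{(m)}$
is the norm of $L^2(m)$, and
\[
  A \,=\, \LL - \alpha\,U\cdot\nabla~.
\]
Equations hold in the sense of distributions. The exponents
$\mu,\lambda,\lambda'$ below may be negative.

\begin{prop}\label{prop.2D}
{\rm (i)} Let $\mu<\frac32$. Assume that $w\in C([0,\infty);L^2(m)^2)$
solves
\begin{equation}\label{eq.2Dh}
  \partial_tw \,=\, (A-\tfrac32)w + \alpha(w\cdot\nabla)U + f~,
\end{equation}
with $\|w(0)\|_{(m)}\le N$ and $\|f(t)\|_{(m)} + \|\nabla\cdot
w(t)\|_{(m)}\le Ne^{-\mu t}$. Then $\|w(t)\|_{(m)}\le CNe^{-\mu t}$.

\smallskip\noindent
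{\rm (ii)} Let $\lambda\le\frac12$, $2\lambda<m-1$ and
$\lambda'>\lambda$. Assume that $w\in C([0,\infty);L^2_0(m))$ solves
\begin{equation}\label{eq.2D3}
  \partial_tw \,=\, Aw - \alpha(K_{2D}\star w)\cdot\nabla g + f~,
\end{equation}
with $\|w(0)\|_{(m)}\le N$ and $\|f(t)\|_{(m)}\le Ne^{-\lambda't}$. Then
$\|w(t)\|_{(m)}\le CNe^{-\lambda t}$.
\end{prop}

The field $U$ is divergence-free and tangent to the circles $|x| =
\mathrm{const}$, so transport by $U$ does not affect norms with a radial
weight. For $n\in[0,\infty]$ we set
\[
  V_n \,=\, \tfrac12 + |\nabla\phi_n|^2 - \tfrac12\,x\cdot\nabla\phi_n~,
  \qquad \hbox{where}\quad \phi_n = \tfrac12\log\rho_n~.
\]
Thus $V_0 = \frac12$, $V_\infty = \frac12-\frac{|x|^2}{16}$, and in all
cases $V_n(x)\to\frac{1-n}2$ as $|x|\to\infty$.

\begin{lem}\label{lem.energy}
Let $n\in[0,\infty]$. Suppose that $w\in C([0,\infty);L^2(n))$ and $F\in
L^\infty_{loc}([0,\infty);L^2(n))$, scalar or vector valued, satisfy
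$\partial_tw = Aw+F$. Put $\psi = \rho_n^{1/2}w$. Then, in
time-integrated form,
\begin{align}
  \frac12\ddt\|w\|_{(n)}^2 \,&\le\, \int_{\R^2}\bigl(-|\nabla\psi|^2 +
  V_n|\psi|^2 + \rho_n\,F\cdot w\bigr)\dd x~, \label{est.energy}\\
  \ddt\|w\|_{L^1} \,&\le\, \int_{\{w\ne0\}}F\cdot\frac{w}{|w|}\dd x
  \qquad\hbox{if } n>1~. \label{est.L1}
\end{align}
\end{lem}

Both inequalities come from an integration by parts, which is written out
in Section~\ref{sec.app}.

\medskip\noindent{\bf Proof of Proposition~\ref{prop.2D}(i).} Let $r =
x\cdot w$, which is continuous in time with values in $L^2(\R^2)$ because
$m>1$. Using $x\cdot U = 0$, we find
\[
  x\cdot\LL w = \LL r - \tfrac12r - 2\nabla\cdot w~, \qquad
  x\cdot(U\cdot\nabla)w = U\cdot\nabla r - U\cdot w~, \qquad
  x\cdot(w\cdot\nabla)U = -U\cdot w~.
\]
The terms $U\cdot w$ cancel, and we are left with
\[
  \partial_tr \,=\, (A-2)r - 2\nabla\cdot w + x\cdot f~.
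\]
By \eqref{est.energy} with $n=0$, we have $\ddt\|r\|_{L^2}\le
-\frac32\|r\|_{L^2} + CNe^{-\mu t}$. Since $\mu<\frac32$, it follows that
$\|r(t)\|_{L^2}\le CNe^{-\mu t}$.

Next, the stretching term is $(w\cdot\nabla)U = \varphi(|x|^2)\,w^\bot +
2\varphi'(|x|^2)\,r\,x^\bot$. Its first part is orthogonal to $w$, and
$|x|\varphi'(|x|^2)$ is square integrable. Thus \eqref{est.L1} gives
\[
  \ddt\|w\|_{L^1} \,\le\, -\tfrac32\|w\|_{L^1} + C\|r\|_{L^2} +
  \|f\|_{L^1}~, \qquad\hbox{hence}\quad
  \|w(t)\|_{L^1}\le CNe^{-\mu t}~.
\]

Finally we use \eqref{est.energy} with $n=m$. As $m>1$ and $\nabla U$
vanishes at infinity, the function $V_m+|\alpha||\nabla U|$ is negative
outside some square $Q$. For any $\epsilon>0$, Poincar\'e's inequality on
the cells of a fine subdivision of $Q$ gives $\|\psi\|_{L^2(Q)}^2\le
\epsilon\|\nabla\psi\|_{L^2}^2 + C_\epsilon\|\psi\|_{L^1(Q)}^2$. Taking
$\epsilon$ small and $\mu'\in(\mu,\frac32)$, we obtain
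\[
  \frac12\ddt\|w\|_{(m)}^2 \,\le\, -\tfrac32\|w\|_{(m)}^2 +
  C\|w\|_{L^1}^2 + \|f\|_{(m)}\|w\|_{(m)}
  \,\le\, -\mu'\|w\|_{(m)}^2 + CN^2e^{-2\mu t}~.
\]
The claim follows by integration. \QED

\medskip\noindent{\bf Proof of Proposition~\ref{prop.2D}(ii).} After
decreasing $\lambda'$, we can choose $\kappa$ such that
$\lambda<\lambda'<\kappa<\frac{m-1}2$. The function $b =
\max(V_m+\kappa,0)$ is then bounded and compactly supported. Define $q$ by
\[
  \partial_tq \,=\, (A-b)q + \bigl[\,bw - \alpha(K_{2D}\star
  w)\cdot\nabla g\,\bigr]~, \qquad q(0)=0~.
\]
By Lemma~\ref{lem.BS} and H\"older's inequality, the expression in
brackets defines a bounded linear map from $L^2(m)$ to $L^2(\infty)$.
Since $U\cdot\nabla q = \nabla\cdot(Uq)$ with $U$ bounded, Duhamel's
formula and \eqref{est.L} with $m=\infty$ provide a solution $q\in
C([0,\infty);L^2(\infty))$.

The remainder $p = w-q$ solves $\partial_tp = (A-b)p+f$, with $p(0) =
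w(0)$. As $V_m-b\le-\kappa$, inequality \eqref{est.energy} gives
$\ddt\|p\|_{(m)}\le-\kappa\|p\|_{(m)}+\|f\|_{(m)}$, so that
\begin{equation}\label{est.p}
  \|p(t)\|_{(m)} \,\le\, CNe^{-\lambda't}~.
\end{equation}

We now write the equation for $q$ as
\[
  \partial_tq \,=\, Aq - \alpha(K_{2D}\star q)\cdot\nabla g +
  \bigl[\,bp - \alpha(K_{2D}\star p)\cdot\nabla g\,\bigr]~,
\]
and apply \eqref{est.energy} with $n=\infty$. The second term on the
right does not contribute. Indeed $\rho_\infty\nabla g = -x/(8\pi)$, and
since $K_{2D}$ is odd and $x\cdot K_{2D}(x) = 0$,
\[
  \int q\;x\cdot(K_{2D}\star q)\dd x \,=\, \frac12\iint
  (x-y)\cdot K_{2D}(x-y)\,q(x)q(y)\dd x\dd y \,=\, 0~.
\]
The harmonic oscillator $-\Delta-V_\infty$ has eigenvalues
$0,\frac12,1,\dots$, and its kernel is spanned by $e^{-|x|^2/8}$. For
$\psi = \rho_\infty^{1/2}q$ this means that
\[
  \int\bigl(-|\nabla\psi|^2+V_\infty\psi^2\bigr)\dd x \,\le\,
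  -\frac12\|q\|_{(\infty)}^2 + \frac1{8\pi}\Bigl(\int q\dd x\Bigr)^2~.
\]
Because $w$ has zero integral, $(\int q)^2 = |\int p\,|\,|\int q\,| \le
C\|p\|_{(m)}\|q\|_{(\infty)}$. Altogether,
\[
  \ddt\|q\|_{(\infty)} \,\le\, -\tfrac12\|q\|_{(\infty)} + C\|p\|_{(m)}~.
\]
Since $\lambda\le\frac12$, it follows from \eqref{est.p} that $e^{\lambda
t}\|q(t)\|_{(\infty)}\le CN\int_0^te^{(\lambda-\lambda')s}\dd s\le CN$.
Together with \eqref{est.p}, this is the desired bound on $w = p+q$. \QED

\section{Linear stability}\label{sec.linear}

The aim of this section is the following estimate.

\begin{prop}\label{prop.linear}
The equation $\partial_t\omega = (L-\alpha\Lambda)\omega$ defines a
semigroup $S(t)$ in $\X_\sigma(m)$. If $\eta$ is admissible and
$\mu<1+\eta$, then for all $\omega_0\in\X_\sigma(m)$ and $t\ge0$,
\[
  \|S(t)\omega_0\| \,\le\, Ce^{-\eta t}\|\omega_0\|~, \qquad
  \|(S(t)\omega_0)_h\| \,\le\, Ce^{-\mu t}\|\omega_{0,h}\|~.
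\]
\end{prop}

\subsection{Existence and short time estimates}

We treat the linear and nonlinear equations together. By a solution on a
compact time interval we mean a distributional solution that is bounded
in $\X_\sigma(m)$ and continuous in $\X_{loc}(m)$. Put
\[
  \Phi(v,w)(t) \,=\, \int_0^te^{(t-s)L}B(v(s),w(s))\dd s~, \qquad
  \TT\omega \,=\, \alpha\Phi(G,\omega)+\alpha\Phi(\omega,G)~,
\]
where the integral is taken in $L^2(m)$ for each $x_3$. Testing against
the adjoint of $e^{(t-s)L}$, which preserves the Schwartz class, shows
that \eqref{eq.omega} is equivalent to
\begin{equation}\label{eq.mild}
  \omega \,=\, e^{tL}\omega_0 + \TT\omega + \Phi(\omega,\omega)~.
\end{equation}
The linearized equation is obtained by dropping the last term. In what
follows, $\Pi$ stands either for the identity or for the projection
$v\mapsto(v_h,0)$, and
\[
  \|\omega\|_\U \,=\, \sup_{0<t\le T}\bigl(\|\omega(t)\| +
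  t^{1/2}\|\omega(t)\|_1\bigr)~.
\]

\begin{prop}\label{prop.local}
Solutions of \eqref{eq.omega}, and of its linearization, are determined
by their initial data. There exist $T\in(0,1]$, $\delta_0>0$ and
$C_1\ge1$, depending only on $\alpha$ and $m$, such that for all
$\omega_0\in\X_\sigma(m)$ the linearized equation has a global solution
$S(t)\omega_0$, with $\|\Pi S(\cdot)\omega_0\|_\U\le C_1\|\Pi\omega_0\|$.
If $\|\omega_0\|\le\delta_0$, then \eqref{eq.omega} has a solution on
$[0,T]$, and
\begin{equation}\label{est.local}
  \|\Pi\omega\|_\U \,\le\, C_1\|\Pi\omega_0\|~, \qquad
  \|\Pi(\omega-S(\cdot)\omega_0)\|_\U \,\le\,
  C_1\|\omega_0\|\,\|\Pi\omega_0\|~.
\end{equation}
\end{prop}

\noindent{\bf Proof.} By \eqref{est.L} and \eqref{est.B0},
$\|e^{tL}B(v,w)\|\le Ct^{-3/4}\|v\|\|w\|$ for $t\le1$. The difference $d$
of two solutions with the same data therefore satisfies $\|d(t)\|\le
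Ct^{1/4}\sup_{s\le t}\|d(s)\|$, where $C$ depends on a bound for both
solutions. So $d$ vanishes on an interval of fixed length, and uniqueness
follows by iteration.

Let $\U$ be the Banach space of divergence-free $\omega\in
C([0,T];\X_{loc}(m))$ such that $\nabla\omega\in C((0,T];X_{loc}(m)^9)$
and $\|\omega\|_\U<\infty$. By Lemma~\ref{lem.L}, $e^{tL}\omega_0$ lies
in $\U$ and $\|\Pi e^{tL}\omega_0\|_\U\le C\|\Pi\omega_0\|$. Let $v,w\in
\U\cup\{G\}$. Since $\Pi$ commutes with $e^{tL}$ and
\[
  \int_0^t\bigl((t-s)^{-1/4}+t^{1/2}(t-s)^{-3/4}\bigr)s^{-1/2}\dd s
  \,=\, Ct^{1/4}~,
\]
estimates \eqref{est.L}, \eqref{est.B1} and \eqref{est.B2} yield
\begin{equation}\label{est.Phi}
  \|\Pi\Phi(v,w)\|_\U \,\le\, CT^{1/4}\bigl(\|\Pi v\|_\U\|w\|_\U +
  \|v\|_\U\|\Pi w\|_\U\bigr)~,
\end{equation}
with $C$ independent of $T\le1$. Moreover $\Phi(v,w)\in\U$. Indeed it
takes values in $\X_\sigma(m)$ by Lemma~\ref{lem.L}, because $B(v,w)$ is
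a curl, and the continuity properties follow by dominated convergence.

As $G_h=0$, we can fix $T$ so small that $\|\Pi\TT\omega\|_\U\le
\frac12\|\Pi\omega\|_\U$ for both choices of $\Pi$. Then $1-\TT$ is
invertible in $\U$, and $\|\Pi(1-\TT)^{-1}\omega\|_\U\le
2\|\Pi\omega\|_\U$. The linear solution on $[0,T]$ is
\begin{equation}\label{eq.Neumann}
  S(\cdot)\omega_0 \,=\, \sum_{k\ge0}\TT^k\bigl(e^{tL}\omega_0\bigr)~.
\end{equation}
It satisfies the stated bound and extends to all times by iteration.
Equation \eqref{eq.mild} becomes $\omega = S(\cdot)\omega_0 +
(1-\TT)^{-1}\Phi(\omega,\omega)$. For small $\omega_0$, the contraction
principle gives a solution with $\|\omega\|_\U\le C\|\omega_0\|$. By
\eqref{est.Phi}, this solution satisfies
$\|\Pi(\omega-S(\cdot)\omega_0)\|_\U\le C\|\omega_0\|\|\Pi\omega\|_\U$,
which implies both bounds in \eqref{est.local} if $\delta_0$ is small.
\QED

\subsection{Decay estimates for the vertical derivatives}

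Consider the property
\begin{equation}\tag{$H_\gamma$}
  \|S(t)\omega_0\| \,\le\, Ce^{\gamma t}\|\omega_0\| \qquad
  \hbox{for all } \omega_0\in\X_\sigma(m) \hbox{ and } t\ge0~.
\end{equation}
By Proposition~\ref{prop.local} and the semigroup law, it holds with
$\gamma = T^{-1}\log C_1\ge0$.

\begin{lem}\label{lem.vertical}
Assume $(H_\gamma)$, and let $\omega(t) = S(t)\omega_0$. For $t\ge2T$,
the derivatives $\partial_3\omega$ and $\partial_3^2\omega$ are
continuous in time with values in $\X_{loc}(m)$, and
\[
  \|\partial_3\omega(t)\| + \|\partial_3^2\omega(t)\| \,\le\,
  Ce^{(\gamma-1)t}\,\|\omega_{0,h}\|~.
\]
\end{lem}

\noindent{\bf Proof.} If $v\in\X_\sigma(m)$ and $\partial_3v\in X(m)^3$,
then $\partial_3v\in\X_\sigma(m)$, and $e^t\partial_3e^{tL}v =
e^{tL}\partial_3v$ by \eqref{eq.Pcomm}. Since $G$ does not depend on
$x_3$, the same identity shows that $e^t\partial_3$ commutes with $\TT$.
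Applying it to each term of \eqref{eq.Neumann}, we obtain
\eqref{eq.commute} on such $v$, first for $t\le T$ and then for all $t$.

Now set $v' = \partial_3S(T)\omega_0$ and $v'' = \partial_3S(T)v'$. By
Proposition~\ref{prop.local} and \eqref{est.div}, we have $\|v''\|\le
C\|v'\|\le C\|\omega_{0,h}\|$. On the other hand, \eqref{eq.commute}
gives
\[
  \partial_3\omega(t) \,=\, e^{T-t}S(t-T)v'~, \qquad
  \partial_3^2\omega(t) \,=\, e^{3T-2t}S(t-2T)v''~,
\]
and it remains to apply $(H_\gamma)$. \QED

\subsection{Large time estimates}

\begin{lem}\label{lem.improve}
Let $\eta$ be admissible, and assume $(H_\gamma)$ for some
$\gamma\ge-\eta$. Then
\begin{equation}\label{est.horizontal}
  \|(S(t)\omega_0)_h\| \,\le\, Ce^{-\mu t}\|\omega_{0,h}\|~, \qquad
  t\ge0~,
\end{equation}
for each $\mu<1-\gamma$, and $(H_{\gamma'})$ holds with $\gamma' =
\max(\gamma-\frac14,-\eta)$.
\end{lem}

\noindent{\bf Proof.} In view of Proposition~\ref{prop.local}, only times
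$t\ge2T$ need to be considered. Let $\omega(t) = S(t)\omega_0$ and $u =
K_{3D}*\omega$. Fix $z\in\R$ and define
\[
  w(x_h,t) \,=\, \omega(x_h,ze^t,t)~.
\]
The motion of the plane cancels the term $-x_3\partial_3$ in $L$.
Therefore $w_h$ solves \eqref{eq.2Dh} and $w_3$ solves \eqref{eq.2D3},
with respective forcing terms
\[
  f_h = \partial_3^2\omega_h + \alpha g\,\partial_3u_h~, \qquad
  f_3 = \partial_3^2\omega_3 + \alpha g\,\partial_3u_3 -
  \alpha\,(u_h-K_{2D}\star\omega_3)\cdot\nabla_hg~,
\]
evaluated at $x_3 = ze^t$. These equations hold for every $z$, because
all their terms are distributions in $(x_h,t)$ that depend continuously
on $z$. We also have $\nabla_h\cdot w_h = -\partial_3\omega_3$.
Multiplication by $g$ or $\nabla_hg$ maps $L^4(\R^2)$ into $L^2(m)$, so
Lemmas~\ref{lem.BS} and \ref{lem.vertical} give
\begin{align*}
  \|f_h\|_{L^2(m)} + \|\nabla_h\cdot w_h\|_{L^2(m)} \,&\le\,
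  C\bigl(\|\partial_3^2\omega\|+\|\partial_3\omega\|\bigr) \,\le\,
  Ce^{(\gamma-1)t}\|\omega_{0,h}\|~,\\
  \|f_3\|_{L^2(m)} \,&\le\,
  C\bigl(\|\partial_3^2\omega\|+\|\partial_3\omega\| +
  \|\omega\|^{\frac12}\|\partial_3\omega\|^{\frac12}\bigr) \,\le\,
  Ce^{(\gamma-\frac12)t}\|\omega_0\|~.
\end{align*}
We apply Proposition~\ref{prop.2D} with initial time $2T$. Since
$\mu<1-\gamma\le\frac32$, part (i) gives $\|w_h(t)\|_{L^2(m)}\le
Ce^{-\mu t}\|\omega_{0,h}\|$. Part (ii), with $\lambda = -\gamma'\le\eta$
and $\lambda' = \frac12-\gamma>\lambda$, gives $\|w_3(t)\|_{L^2(m)}\le
Ce^{\gamma't}\|\omega_0\|$. The constants do not depend on $z$, and at
each time the planes $x_3 = ze^t$ fill $\R^3$. Taking the supremum over
$z$, we obtain \eqref{est.horizontal} and, with the choice $\mu =
-\gamma'$, property $(H_{\gamma'})$. \QED

\medskip\noindent{\bf Proof of Proposition~\ref{prop.linear}.} Starting
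from $\gamma = T^{-1}\log C_1$, finitely many applications of
Lemma~\ref{lem.improve} lead to $(H_{-\eta})$. One more application gives
\eqref{est.horizontal} for all $\mu<1+\eta$. \QED

\section{Nonlinear stability}\label{sec.nonlinear}

We now prove Theorem~\ref{thm.main2}, which contains
Theorem~\ref{thm.main1}. Let $\lambda=\eta$ if $\Pi$ is the identity, and
$\lambda=\mu$ if $\Pi$ is the horizontal projection. The assumptions on
$\mu$ imply that $\mu-1$ is smaller than some admissible number. In both
cases, Proposition~\ref{prop.linear} thus gives
\begin{equation}\label{est.PiS}
  \|\Pi S(t)v\| \,\le\, Ce^{-\lambda t}\|\Pi v\|~, \qquad
  v\in\X_\sigma(m)~, \quad t\ge0~.
\end{equation}

Suppose that the solution exists on $[0,nT]$, and that $\omega^k =
\omega(kT)$ satisfies $\|\omega^k\|\le\delta_0$ for $k<n$. With $R^k =
\omega^{k+1}-S(T)\omega^k\in\X_\sigma(m)$, we have
\[
  \omega^n \,=\, S(nT)\omega_0 + \sum_{k<n}S\bigl((n-1-k)T\bigr)R^k~,
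  \qquad \|\Pi R^k\| \,\le\, C_1\|\omega^k\|\,\|\Pi\omega^k\|~,
\]
the inequality being \eqref{est.local}. By \eqref{est.PiS}, the numbers
$y_k = e^{\lambda kT}\|\Pi\omega^k\|$ satisfy $y_j\le C_\lambda(y_0 +
\sum_{k<j}\|\omega^k\|\,y_k)$ for $j\le n$, with a constant
$C_\lambda\ge1$ independent of $n$. The discrete Gronwall lemma yields
\begin{equation}\label{est.discrete}
  \|\Pi\omega^n\| \,\le\, C_\lambda\,e^{-\lambda nT}\,\|\Pi\omega_0\|\,
  \exp\Bigl(C_\lambda\sum_{k<n}\|\omega^k\|\Bigr)~.
\end{equation}

We first take for $\Pi$ the identity and for $\lambda$ the admissible
number $\eta_0 = \min(\frac12,\frac{m-1}4)$. Writing $C_0 = C_{\eta_0}$,
we choose $\delta = \delta(\alpha,m)>0$ so that
\[
  2C_0C_1\delta \,\le\, \delta_0~, \qquad
  2C_0^2\,\delta \,\le\, (1-e^{-\eta_0T})\log2~.
\]
Let $\|\omega_0\|\le\delta$. If $\|\omega^k\|\le2C_0\delta
e^{-\eta_0kT}$ for all $k<n$, then the solution extends to $[0,nT]$ by
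Proposition~\ref{prop.local}. The last factor in \eqref{est.discrete} is
at most $2$, so the same bound holds for $k=n$. By induction the solution
is global, and $\sum_k\|\omega^k\|\le1$. By \eqref{est.local} we also
have $\|\omega(t)\|\le\delta_0$ for all $t$. Uniqueness was shown in
Proposition~\ref{prop.local}.

We return to \eqref{est.discrete} with either choice of $\Pi$ and the
corresponding $\lambda$. The last factor is now bounded by
$e^{C_\lambda}$. Using \eqref{est.local} on each interval $[nT,(n+1)T]$,
we find
\[
  \|\Pi\omega(t)\| \,\le\, Ce^{-\lambda t}\|\Pi\omega_0\|~, \qquad
  t\ge0~.
\]
This is \eqref{est.main} for $\beta=0$. Finally, \eqref{est.local} gives
$\|\Pi\omega(t)\|_1\le C_1t^{-1/2}\|\Pi\omega_0\|$ for $t\le T$, and
$\|\Pi\omega(t)\|_1\le C_1T^{-1/2}\|\Pi\omega(t-T)\|$ for $t\ge T$. As
$a(t)\le\min(t,1)$, this proves \eqref{est.main} for $|\beta|=1$. \QED

\section{Appendix: Proof of Lemma~\ref{lem.energy}}\label{sec.app}

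By interior parabolic regularity, $\partial_tw$ and $\nabla^2w$ are
locally square integrable in $\R^2\times(0,\infty)$. Let $\chi(x) =
\chi_1(x/R)$, where $R\ge1$ and $\chi_1:\R^2\to[0,1]$ is smooth, radial,
compactly supported, and equal to $1$ on the unit disk. For the radial
function $\theta = \chi e^{\phi_n}$, integration by parts gives
$\int\theta^2w\cdot(U\cdot\nabla)w\dd x = 0$ and
\[
  \int\theta^2\,w\cdot\LL w\dd x \,=\, -\int|\nabla(\theta w)|^2\dd x +
  \int\Bigl(\tfrac12\theta^2 + |\nabla\theta|^2 -
  \tfrac12\theta\,x\cdot\nabla\theta\Bigr)|w|^2\dd x~.
\]
With $E = |\nabla\chi|^2 + \chi\nabla\chi\cdot(2\nabla\phi_n-\frac x2)$,
we deduce that
\[
  \frac12\ddt\int\chi^2|\psi|^2\dd x \,=\,
  \int\Bigl(-|\nabla(\chi\psi)|^2 + (\chi^2V_n+E)|\psi|^2 +
  \chi^2\rho_n\,F\cdot w\Bigr)\dd x~.
\]
Since $|\nabla\phi_n|\le|x|/4$, the function $E$ is bounded uniformly in
$R$, and it vanishes for $|x|\le R$. We integrate in time and let
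$R\to\infty$. The term containing $E$ tends to zero by dominated
convergence. As $V_n$ is bounded from above, Fatou's lemma gives
\eqref{est.energy}.

To prove \eqref{est.L1}, let $w_\epsilon = (|w|^2+\epsilon^2)^{1/2}$. By
convexity, and because $|w|^2/w_\epsilon\le w_\epsilon$, we have
$\partial_tw_\epsilon\le Aw_\epsilon + F\cdot w/w_\epsilon$. We integrate
against $\chi$ in space, integrate in time, and let first $\epsilon\to0$
and then $R\to\infty$. The contribution of $A$ disappears in the limit,
since $w$ is integrable while $A^*\chi = \Delta\chi -
\frac12x\cdot\nabla\chi$ is uniformly bounded and vanishes for $|x|\le
R$. \QED

\end{document}
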